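\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\bigskip}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\title{Meromorphic Functions and\\ the Todd Genus of Complex $3$-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
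We prove that every compact complex $3$-fold with a non-constant
meromorphic function satisfies $\mathbf{c_1c_2}\geq -12(b_1+b_3)$. The Betti
numbers also bound $\mathbf{c_1c_2}$ from above, unless the $3$-fold is
meromorphically fibered by $K3$ surfaces. No K\"ahler hypothesis is made.
On a fixed $6$-manifold, $\mathbf{c_1c_2}$ takes only finitely many values on
complex structures of positive Kodaira dimension. On $\CP_3$, at most five
homotopy classes of almost-complex structures contain a complex structure
with a non-constant meromorphic function.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex $3$-fold, with Betti numbers $b_k$.
By Riemann--Roch, its \emph{Todd genus} is
\begin{equation}\label{rr}
\Td(X)=\chi(X,\OO)=\frac{\mathbf{c_1c_2}}{24}
=\frac{\mathbf{c_1^3}-\mathbf{c_1p_1}}{48}.
\end{equation}
The last expression makes sense for any almost-complex structure. Homotopy
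classes of such structures on an oriented $6$-manifold correspond to
spin$^c$ structures \cite{wall}, so $c_1$ may be altered by any element of
$2H^2(X,\mathbb Z)$. The expression is therefore unbounded in both
directions, unless the cubic form on $H^2$ and the class $p_1$ both vanish
rationally. For K\"ahler or Moishezon structures, by contrast, the Hodge
decomposition bounds $\Td(X)$ in terms of the Betti numbers.

LeBrun \cite{leb} discovered that integrability alone gives no bound. By
pulling back a twistor family, he produced complex structures on
$K3\times S^2$ with $\mathbf{c_1c_2}=48m$ for every $m\geq 1$. He closed his
paper by asking for examples which, unlike his, do not have Kodaira
dimension $-\infty$, or which are minimal. Later work \cite{kot,ct,st} has
concentrated on the K\"ahler case, where the issue is $\mathbf{c_1^3}$.
The non-K\"ahler case bears on Yau's problem \cite[Problem 52]{yau} of
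whether every compact almost-complex manifold of real dimension at least six
is complex. It has gained urgency from the complex structures recently found
on $S^6$ \cite{alp,engel} and on $\CP_3$ \cite{llz}. These, like LeBrun's,
come from fibrations over a curve.

We will show that a single meromorphic function already imposes a Chern
number inequality, and that in its presence LeBrun's $K3$ fibers are the
only possible source of unbounded Todd genus. Write $a(X)$ for the algebraic
dimension of $X$. Thus $a(X)>0$ means that $X$ has a non-constant
meromorphic function.

\begin{main}\label{A}
Let $X$ be a compact complex $3$-fold with $a(X)>0$. Then
\[ \mathbf{c_1c_2}\geq -12(b_1+b_3). \]
Moreover,
\[ \mathbf{c_1c_2}\leq 12b_1+24b_2+96, \]
unless $a(X)=1$ and the general fiber of the algebraic reduction of $X$ is
bimeromorphic to a $K3$ surface.
\end{main}

LeBrun's examples show that the exception is needed. It disappears when
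there is a pluricanonical form, so his question has a negative answer in
positive Kodaira dimension.

\begin{main}\label{B}
Let $X$ be a compact complex $3$-fold whose fundamental group has $r$
generators. If $X$ has positive Kodaira dimension, or if it has Kodaira
dimension zero and $a(X)>0$, then
\[ -12(b_1+b_3)\leq \mathbf{c_1c_2}\leq 24(b_2+r+4). \]
\end{main}

By (\ref{rr}) and Theorem \ref{A}, an almost-complex $6$-manifold with
rationally non-zero cubic form or $p_1$ has infinitely many homotopy
classes that contain no complex structure with $a>0$. When $b_2=1$, much
more is true.

\begin{main}\label{C}
Let $M$ be a closed oriented $6$-manifold with $b_2=1$ and non-zero cubic
form. Only finitely many homotopy classes of almost-complex structures on
$M$ contain a complex structure with $a>0$. If $M=\CP_3$, such a complex
structure has $c_1=2jx$ with $-1\leq j\leq 3$, where $x$ is the generator
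with $x^3=1$.
\end{main}

This is a partial answer to Hirzebruch's problem \cite[Problem 28]{hir} of
finding the complex structures on $\CP_3$. A Moishezon structure on $\CP_3$
is known to be standard \cite{kol91}, so that $j=2$. The blow-up of the
complex $S^6$ at a point has $j=-1$, and the structure of \cite{llz} has
$j=0$. Both have $a=1$.

Meromorphic functions on non-K\"ahler $3$-folds with $b_2=0$ were studied by
Campana, Demailly and Peternell \cite{cdp}, whose results are not used here.
The main difficulty is that a non-K\"ahler fibration may have singular
fibers with components of class VII. This happens even when the general
fiber is a $K3$ surface \cite{nish}. Mixed Hodge theory is then unavailable,
and so is Koll\'ar's theory of higher direct images \cite{kol86}. We get
around this by proving that Steenbrink's degeneration theorem \cite{steen}
holds for all families of surfaces.

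\begin{main}\label{D}
Let $g:Y\to\Delta$ be a semistable degeneration of compact complex surfaces,
with no K\"ahler hypothesis on $Y$ or on any fiber. Then the sheaves
$R^qg_*\Omega^p_{Y/\Delta}(\log Y_0)$ are locally free, and the logarithmic
Hodge--de Rham spectral sequence degenerates at $E_1$.
\end{main}

\section{Degenerating Surfaces}

On any compact complex surface, the Fr\"olicher spectral sequence
degenerates, $h^{1,0}=\lfloor b_1/2\rfloor$, and $b^+$ is $2p_g$ or $2p_g+1$
according as $b_1$ is odd or even \cite[IV.2]{bhpv}. Kodaira's proof rests
on two facts. Holomorphic $2$-forms are positive for the intersection form,
and the real part of a non-zero holomorphic $1$-form is never exact. We will
see that both facts survive in the limit of a degeneration.

Let $g:Y\to\Delta$ be a proper map with connected fibers from a smooth
$3$-fold to a disk with coordinate $t$. Assume that $g$ is a submersion over
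$\Delta^*$, and that $Y_0=\sum D_i$ is reduced with simple normal crossings.
Write
\[ \Omega^p=\Omega^p_{Y/\Delta}(\log Y_0),\qquad \Omega^p_0=\Omega^p|_{Y_0}. \]
These sheaves are locally free, and $\Omega^2_0$ is the dualizing sheaf of
$Y_0$. Steenbrink \cite[\S2]{steen} showed that
$\cH^k=\mathbf R^kg_*\Omega^\bullet$ is locally free, that its fiber at $0$
is $\cH^k(0)=\mathbb H^k(Y_0,\Omega_0^\bullet)$, and that it is Deligne's
canonical extension of the flat bundle $H^k(Y_t,\CC)$. This part of his work
rests on a local computation on $Y$ and needs no K\"ahler metric.

Let $\cA^k=\bigoplus_{p+q=k}\Omega^p\otimes\cA^{0,q}_Y$ be the Dolbeault
resolution of $\Omega^\bullet$. Its differential $D$ commutes with $t$, and
for $t\neq0$ it restricts to the de Rham complex of $Y_t$. A Hermitian
metric on the bundle $\Omega^1$ gives a metric on each such $Y_t$. After
shrinking $\Delta$, any section of $\cA^k$ is bounded on $Y_t$ uniformly in
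$t$. The local equation $z_1z_2z_3=t$ shows that $Y_t$ has volume
$O(\log^2|t|)$.

\begin{lem}\label{extend}
Let $\Theta$ be a vector space of closed sections of $\Omega_0^p$. Let
$\theta\mapsto s_\theta$ be a linear map from $\Theta$ to sections of
$\cH^p$, with $s_\theta(0)=[\theta]$. Then for $t\neq0$ the class
$s_\theta(t)$ is represented by a closed form
\[ \theta_t=(\tilde\theta+t\Psi_\theta)|_{Y_t}. \]
Here $\tilde\theta$ is a smooth section of $\Omega^p$ extending $\theta$,
$\Psi_\theta$ is a section of $\cA^p$, and both are linear in $\theta$.
\end{lem}

\begin{proof}
It suffices to treat a basis of $\Theta$. Patch local holomorphic extensions
of $\theta$ by a partition of unity to get $\tilde\theta$, and represent
$s_\theta$ by a cocycle $\Sigma$ of $\cA^\bullet$. Multiplication by $t$ is
injective on $\Omega^\bullet$ and on $\cA^\bullet$, so
$\cA^\bullet/t\cA^\bullet$ is a fine resolution of $\Omega_0^\bullet$. The
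condition $s_\theta(0)=[\theta]$ therefore says that
$\Sigma=\tilde\theta+D\Xi+t\Psi_\theta$ for some $\Xi$ and $\Psi_\theta$.
Now restrict $\Sigma-D\Xi$ to $Y_t$.
\end{proof}

\begin{prop}\label{two}
The map $H^0(\Omega^2_0)\to\cH^2(0)$ is injective, and
$h^0(\Omega_0^2)=p_g(Y_t)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{extend} to $\Theta=H^0(\Omega^2_0)$, and fix a norm on this
space. The form $\tilde\theta|_{Y_t}$ has type $(2,0)$. Its $L^2$ norm stays
away from zero if $\theta\neq0$, as one sees near a smooth point of $Y_0$.
So there is a $c>0$ such that, uniformly for $|\theta|=1$,
\[
\int_{Y_t}\theta_t\wedge\bar\theta_t\geq c-O(|t|\log^2|t|),\qquad
\int_{Y_t}\theta_t\wedge\theta_t=O(|t|\log^2|t|).
\]
For small $t$, the map $\theta\mapsto\re[\theta_t]$ therefore embeds
$\Theta$ as a positive definite real subspace of $H^2(Y_t,\RR)$. Hence
$2h^0(\Omega^2_0)\leq b^+\leq 2p_g+1$, and semicontinuity gives
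$h^0(\Omega_0^2)=p_g$. If $\theta\neq0$ and $[\theta]=0$, we could have
chosen $s_\theta=0$, which contradicts the positivity.
\end{proof}

If $\theta$ is a section of $\Omega^1_0$, then $d\theta$ is a section of
$\Omega^2_0$ with zero class. So every such $\theta$ is closed.

\begin{prop}\label{one}
Let $\UU$ be a local subsystem of $R^1g_*\CC|_{\Delta^*}$ defined over
$\RR$, and let $\overline\UU\subset\cH^1$ be its canonical extension. Then
\[ \Theta=\{\theta\in H^0(\Omega^1_0):[\theta]\in\overline\UU(0)\} \]
has complex dimension at most $\frac12\operatorname{rank}\UU$.
\end{prop}

\begin{proof}
Suppose not, and apply Lemma \ref{extend} with every $s_\theta$ a section of
$\overline\UU$. The real-linear map $\theta\mapsto\re[\theta_t]$ then has a
kernel for each $t$. We obtain $t_n\to0$, unit vectors
$\theta^n\to\theta$ in $\Theta$, and functions $u_n$ on $Y_{t_n}$ with
$\re\theta^n_{t_n}=du_n$.

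The restriction $\theta_i=\theta|_{D_i}$ is a closed $1$-form with
logarithmic poles along the double curves. Let $D_i^\circ$ be the complement
of these curves in $D_i$. Loops in $D_i^\circ$ are limits of loops in
$Y_{t_n}$, so $\re\theta_i=dv_i$ for a pluriharmonic function $v_i$ on
$D_i^\circ$. In particular the residues of $\theta_i$, which are constant on
each double curve, are real. Choose points $p_i^n\in Y_{t_n}$ converging to
a point of $D_i^\circ$.

Let $\Gamma$ be a component of $D_i\cap D_j$, and let $\rho$ be the residue
of $\theta_i$ along it. The residue of $\theta_j$ is then $-\rho$. Near a
general point of $\Gamma$ there are coordinates $(x,y,w)$ with $t=xy$ and
$D_i=\{y=0\}$. The coefficient of $dx/x$ in $\tilde\theta^n$ is
$\rho+o(1)+O(|x|+|y|)$ along $w=0$, where $o(1)$ refers to $n\to\infty$.
Join $p_i^n$ to $p^n_j$ by a path that crosses the neck
$\{xy=t_n,\ w=0\}$ from $x=\delta$ to $x=t_n/\delta$. This path may be
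taken to have length $O(|\log|t_n||)$, and integration along it gives
\begin{equation}\label{neck}
u_n(p_j^n)-u_n(p_i^n)=(\rho+o(1))\log|t_n|.
\end{equation}

Since $\theta\neq0$, some $\theta_i$ is non-zero. Among the indices with
$\theta_i\neq0$, choose one for which $u_n(p_i^n)$ is largest. After passing
to a subsequence, this $i$ is independent of $n$. If $\theta_i$ has residue
$\rho\neq0$ along a component of $D_i\cap D_j$, then $\theta_j\neq0$, so
(\ref{neck}) forces $\rho>0$. Thus, near any point of $D_i$,
\[ v_i=\textstyle\sum_k\rho_k\log|x_k|+(\text{a pluriharmonic function}),
\qquad \rho_k\geq0 . \]
So $v_i$ is plurisubharmonic on the compact surface $D_i$, and hence
constant. This gives $\theta_i=0$, a contradiction.
\end{proof}

Theorem \ref{D} now follows. Let $h^{p,q}(t)=h^q(Y_t,\Omega^p|_{Y_t})$.
Since $Y_0$ is reduced and connected, $h^{0,0}$ is constant. So is $h^{2,0}$,
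by Proposition \ref{two}. Proposition \ref{one}, with $\UU$ the whole local
system, gives $h^{1,0}(0)\leq\lfloor b_1/2\rfloor$, so $h^{1,0}$ is constant
by semicontinuity. Serre duality makes each $h^{p,2}$ constant, and the
invariance of Euler characteristics does the same for $h^{p,1}$. By
Grauert's theorem, the sheaves $R^qg_*\Omega^p$ are locally free and commute
with base change. The differentials of the spectral sequence vanish over
$\Delta^*$, and so they vanish identically.

\medskip

We next allow arbitrary singular fibers, following Koll\'ar's treatment of
the projective case \cite{kol86}. Let $g:Y\to C$ be a holomorphic map with
connected fibers from a compact complex $3$-fold onto a smooth curve. Let
$j:C^\circ\to C$ be the complement of a finite set containing the critical
values, and put
\[ \VV^k=R^kg_*\CC|_{C^\circ},\qquad \cR^k=R^kg_*\OO_Y . \]
A local system $\UU$ on $C^\circ$ with quasi-unipotent local monodromy has a
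canonical extension $\overline\UU$ to $C$, with exponents in $[0,1)$.
Locally, this is the $\mu_m$-invariant part of the unipotent canonical
extension on a cover $t=s^m$. The functor $\UU\mapsto\overline\UU$ is exact,
and $j_*\UU\subset\overline\UU$. When a Hodge subbundle $F^1$ is given on
$C^\circ$ and extends to a subbundle of $\overline\UU$, we write
$\cG(\UU)=\overline\UU/F^1$.

\begin{cor}\label{hodge}
{\rm(a)} $\cR^k=\cG(\VV^k)$. In particular, $\cR^k$ is locally free, and it
is determined by the Hodge filtration over $C^\circ$.

{\rm(b)} Let $\UU\subset\VV^1$ be a local subsystem defined over $\RR$ whose
fibers meet $F^1$ in half their dimension. Then $\cG(\UU)$ is a subbundle of
$\cR^1$.
\end{cor}

\begin{proof}
Both claims are local on $C$. Suppose first that $g$ is semistable. Then (a)
follows from Theorem \ref{D}, which also shows that the kernel of
$\cH^1(0)\to\cR^1(0)$ is $H^0(\Omega_0^1)$. By Proposition \ref{one}, the
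rank of $\overline\UU\to\cR^1$ does not drop at $0$. This proves (b).

In general, blow up until the special fiber has normal crossings, and let
$\bar Y$ be the normalized base change by $t=s^m$. It has quotient
singularities, and $\bar Y/\mu_m=Y$. For suitable $m$ it has a semistable
resolution, by the toroidal construction of \cite{kkms}. Quotient
singularities are rational, so (a) and (b) hold for $\bar Y$. The maps
involved are $\mu_m$-equivariant, because they are so over the punctured
disk. Now take invariants.
\end{proof}

\section{Algebraic Dimension One}

From now on $a(X)>0$, and $b_k$ always means $b_k(X)$. If $a(X)=3$, then $X$
is Moishezon and Theorem \ref{A} follows from the Hodge decomposition. In
general there is an \emph{algebraic reduction} \cite{ueno}
\[ X\stackrel{\pi}{\longleftarrow}Y\stackrel{f}{\longrightarrow}B. \]
Here $\pi$ is a sequence of blow-ups with smooth centers, $B$ is smooth and
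projective of dimension $a(X)$, the fibers of $f$ are connected, and every
meromorphic function on $Y$ comes from $B$. We have $\Td(Y)=\Td(X)$,
$b_1(B)\leq b_1$, and
\[ H^2(Y,\CC)=\pi^*H^2(X,\CC)\oplus W, \]
where $W$ is spanned by the exceptional divisors. Holomorphic $3$-forms are
closed, and they and their conjugates inject into $H^3$, as one sees by
integration. Hence
\begin{equation}\label{three}
h^3(Y,\OO)=h^0(X,K_X)\leq b_3/2 .
\end{equation}
For every line bundle $L$ on $Y$ we have
\begin{equation}\label{rank}
\operatorname{rank}f_*L\leq1 .
\end{equation}
Otherwise, after twisting by an ample bundle on $B$, the ratio of two
sections would be non-constant on the general fiber. A prime divisor on $Y$
is called \emph{horizontal} if it dominates $B$, and \emph{vertical}
otherwise.

In this section $a(X)=1$. We write $g:Y\to C$ for $f$, $\gamma$ for the
genus of $C$, $F$ for a very general fiber, and $\VV$ for $\VV^1$. By
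(\ref{rank}), $F$ has Kodaira dimension at most zero. It is not ruled over a
curve of genus at least two, since the ratio of two relative $1$-forms would
give a new meromorphic function. By the classification of surfaces
\cite{bhpv}, $F$ is bimeromorphic to one of the following:
\[
\begin{array}{ll}
q=0: & \text{a rational, Enriques or $K3$ surface};\\
q=1,\ p_g=0: & \text{a surface with $b_1(F)=1$ or $2$};\\
q=2,\ p_g=1: & \text{a primary Kodaira surface or a torus}.
\end{array}
\]
The Leray spectral sequence gives
\begin{equation}\label{leray}
\Td(X)=1-\gamma-\chi(\cR^1)+\chi(\cR^2).
\end{equation}

The Betti numbers of $Y$ are not controlled by those of $X$, so we must keep
track of $W$. Let $\Lambda\subset H^2(Y,\CC)$ consist of the classes that
vanish on every fiber. The Leray spectral sequence maps $\Lambda$ onto
$H^1(C,R^1g_*\CC)$. The map $R^1g_*\CC\to j_*\VV$ is an isomorphism off a
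finite set, so we get a surjection
\begin{equation}\label{onto}
\Lambda\longrightarrow H^1(C,j_*\VV)\subset H^1(C^\circ,\VV).
\end{equation}

\begin{lem}\label{btwo}
The map $H^1(C,j_*\VV)\to H^1(C,\cR^1)$ has rank at most $b_2$.
\end{lem}

\begin{proof}
We have $H^1(C,\cR^1)\subset H^2(Y,\OO)$. By (\ref{onto}), the image in
question lies in the image of $H^2(Y,\CC)\to H^2(Y,\OO)$. The latter map
kills $W$.
\end{proof}

\begin{lem}\label{classical}
Let $\UU$ be either a rank one local system with monodromy $\pm1$ and
$F^1=0$, or the first cohomology of a family of elliptic curves over
$C^\circ$. Then $\deg\cG(\UU)\leq0$, and
$H^1(C,j_*\UU)\to H^1(C,\cG(\UU))$ is onto.
\end{lem}

\begin{proof}
In the first case, $j_*\UU$ and $\cG(\UU)$ are summands of $\nu_*\CC$ and
$\nu_*\OO$ for a cover $\nu:C'\to C$ of degree at most two. Both claims
follow from Hodge theory on $C'$. In the second case, let $e:A\to C$ be the
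associated projective elliptic surface with a section. Then
$\cG(\UU)=R^1e_*\OO_A$ has degree $-\chi(\OO_A)\leq0$, and its first
cohomology is $H^2(A,\OO)$. Classes of type $(0,2)$ on $A$ vanish on all
fibers, so they come from $H^1(C,R^1e_*\CC)$.
\end{proof}

\begin{lem}\label{horiz}
Suppose that $F$ is bimeromorphic to a torus or a $K3$ surface. Then any
finite set of horizontal divisors cuts out on $F$ a negative definite
configuration of rational curves. In particular, a linear combination of
prime divisors whose class vanishes on $F$ involves no horizontal divisor.
\end{lem}

\begin{proof}
Let $E$ be the sum of the given divisors, and let $\mu:F\to F_0$ be the
minimal model. The canonical divisor of $F$ is effective and contains every
$\mu$-exceptional curve. Let $Z\neq0$ be an effective divisor supported on
$\mu(E\cap F)$. Then $\mu^*(2Z)\leq m(E+K_Y)|_F$ for some $m$, so
$h^0(F_0,2Z)=1$ by (\ref{rank}). On a torus this contradicts the theorem of
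the square, so there is no such $Z$. On a $K3$ surface, Riemann--Roch gives
$Z^2<0$ for every such $Z$, so the curves in $\mu(E\cap F)$ form a negative
definite configuration of $(-2)$-curves. In both cases the preimage in $F$
is negative definite, with rational components.
\end{proof}

\begin{prop}\label{aone}
If $a(X)=1$, then $\Td(X)\geq-\frac12(b_1+b_3)$. If $F$ is not bimeromorphic
to a $K3$ surface, then also $\Td(X)\leq b_2+4$.
\end{prop}

\begin{proof}
By Corollary \ref{hodge}, $\cR^1$ and $\cR^2$ are vector bundles of ranks
$q(F)$ and $p_g(F)$.

\smallskip\noindent\emph{The case $q=0$.}
Here $\cR^1=0$ and $h^1(\cR^2)=h^3(Y,\OO)$. So (\ref{three}) and
(\ref{leray}) give the lower bound. Outside the $K3$ case, $\cR^2=0$ and
$\Td(X)=1-\gamma$.

\smallskip\noindent\emph{The case $q=1$.}
Now $\Td(X)=-\deg\cR^1$, and Lemma \ref{classical} applies to $\VV$. Together
with Lemma \ref{btwo}, it gives $\deg\cR^1\leq0$ and $h^1(\cR^1)\leq b_2$.
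Riemann--Roch on $C$ then yields $0\leq\Td(X)\leq b_2+1$.

\smallskip\noindent\emph{The case $q=2$.}
Now $\Td(X)=\deg\cR^2-\deg\cR^1$. On tori and primary Kodaira surfaces, the
product $\bigwedge^2H^1(\OO)\to H^2(\OO)$ is an isomorphism. Hence
$\Td(X)$ is the length of the cokernel of $\bigwedge^2\cR^1\to\cR^2$, and is
non-negative. It remains to bound it above.

Suppose that $F$ is bimeromorphic to a primary Kodaira surface. Then
$b^+(F)=2p_g(F)$, so the intersection form polarizes the variation of Hodge
structure $\VV^2$. On a finite cover of $C$ with unipotent monodromy, the
top Hodge bundle of a polarized variation has non-negative degree
\cite{peters}. The pull-back of $\cR^2$ embeds in the dual of this line
bundle, so $\deg\cR^2\leq0$.

The classes in $H^1(F)$ that vanish on the center of $\pi_1(F)$ are those
pulled back from the base elliptic curve. They form a rank two subsystem
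$\UU\subset\VV$ containing $F^1$, and we get an exact sequence
\[ 0\to\cG(\UU)\to\cR^1\to\cG(\VV/\UU)\to0 . \]
Lemma \ref{classical} applies to both ends. The map
$j_*\VV\to j_*(\VV/\UU)$ is onto off a finite set, so the cokernel of the
induced map on $H^1$ has dimension at most $h^2(C,j_*\UU)\leq2$. The
cokernel of the map in Lemma \ref{btwo} therefore has dimension at most two,
and $h^1(\cR^1)\leq b_2+2$. Thus $\Td(X)\leq-\deg\cR^1\leq b_2+4$.

Finally, suppose that $F$ is bimeromorphic to a torus. Then $\VV^2$ is the
direct sum of $\bigwedge^2\VV$ and a system spanned by exceptional curves,
and the latter maps to zero in $\cR^2$. By Corollary \ref{hodge}, $\cR^2$ is
a quotient of $\overline{\bigwedge^2\VV}$. The exponents of the subsheaf
$\bigwedge^2\overline\VV$ lie in $[0,2)$. So this subsheaf contains
$t\cdot\overline{\bigwedge^2\VV}$ at each puncture, and it is the whole sheaf
where the monodromy of $\VV$ is unipotent. Hence $\Td(X)\leq\sigma$, where
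$\sigma$ is the number of punctures with non-unipotent monodromy. The local
monodromies have determinant one, so at each of these punctures the
invariants have codimension at least two. The formula
\[ \chi(C,j_*\VV)=4(2-2\gamma)-\sum_{p}\operatorname{codim}(j_*\VV)_p \]
then gives $2\sigma\leq8+h^1(C,j_*\VV)$. By Lemma \ref{horiz}, each element
of $\Lambda\cap W$ is a combination of vertical divisors. It thus vanishes
over a smaller $C^\circ$, and is killed by (\ref{onto}). Therefore
$h^1(C,j_*\VV)\leq b_2$, and $\Td(X)\leq4+b_2/2$.
\end{proof}

\section{Algebraic Dimension Two}

Now let $a(X)=2$, and write $f:Y\to S$ for the algebraic reduction. By
(\ref{rank}), the general fiber is an elliptic curve and there are no
horizontal divisors. Let $i:S^\circ\to S$ be a Zariski open set over which
$f$ is smooth, and let $\VV$ now denote $R^1f_*\CC|_{S^\circ}$.

After blowing up $S$, this variation of Hodge structure is also that of a
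Weierstrass model \cite{nak}. After further blow-ups of $S$, the Weierstrass
model is birational to a smooth projective $3$-fold $f_J:J\to S$ with
one-dimensional fibers \cite{mir}. We call $J$ the \emph{Jacobian} of $f$.
Blowing up the base points of a general very ample pencil on $S$, and
pulling $J$ back, we also obtain a map $h:S\to\CP_1$ whose general fiber
$\Gamma$ carries the full monodromy of $\VV$. We blow up $Y$ so that it
still maps to $S$. We shrink $S^\circ$ so that it misses the images of all
$\pi$-exceptional divisors, and so that $f_J$ is smooth over it, with a
section.

The $3$-folds $Y$ and $J$ need not be bimeromorphic, and $Y$ may contain
non-K\"ahler surfaces lying over points of $S$. Nevertheless:

\begin{prop}\label{jac}
$h^0(K_Y)=h^0(K_J)$ and $\Td(Y)=\Td(J)$.
\end{prop}

\begin{proof}
Over $S^\circ$, the sheaves $f_*K_Y$ and $f_{J*}K_J$ both equal
$K_S\otimes F^1$. A holomorphic $3$-form extends across an analytic subset
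exactly when it is locally square-integrable. By Fubini's theorem, this
condition involves only the Hodge metric on $F^1$. So $f_*K_Y=f_{J*}K_J$,
which proves the first claim.

Now apply Corollary \ref{hodge} to $g=h\circ f$ and to $h\circ f_J$. The
sheaf $\cR^2$ is locally free, and by relative duality it is dual to
$g_*K_Y\otimes K_{\CP_1}^{-1}$. It is therefore the same for $Y$ as for $J$.

For $\cR^1$, let $F=f^{-1}(\Gamma)$, and let $\UU\subset\VV^1$ be the
subsystem with fibers $H^1(\Gamma)\subset H^1(F)$. Restriction to an
elliptic fiber embeds $H^1(F)/H^1(\Gamma)$ in the space of monodromy
invariants of $\VV$. If there are no invariants, then $\VV^1=\UU$, and so
$\cR^1=\cG(\UU)$.

Suppose that there is a non-zero invariant. In a suitable marking, the
period $\tau$ of the elliptic fibers then makes $e^{2\pi\sqrt{-1}\,\tau}$ a
bounded holomorphic function on $S^\circ$. This function is constant, so
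$\VV$ is the constant variation $H^1(E)$ of a fixed elliptic curve $E$. The
first direct image of $\OO_F$ on $\Gamma$ is then trivial, and restriction
to a fiber identifies $H^1(F,\OO)/H^1(\Gamma,\OO)$ with $H^1(E,\OO)$. By
Corollary \ref{hodge}(b), $\cR^1/\cG(\UU)$ is a line bundle. By Corollary
\ref{hodge}(a), it is generated by the flat sections of the trivial system
$\VV^1/\UU$, and these are constant under our identification. Hence
$\cR^1/\cG(\UU)\cong\OO_{\CP_1}$.

In either case $\chi(\cR^1)$ is the same for $Y$ as for $J$, and the Leray
spectral sequence gives $\Td(Y)=\Td(J)$.
\end{proof}

\begin{prop}\label{atwo}
If $a(X)=2$, then $-\frac12(b_1+b_3)\leq\Td(X)\leq\frac12b_1+b_2+2$.
\end{prop}

\begin{proof}
We have $\Td(X)=1-h^{1,0}(J)+h^{2,0}(J)-h^{3,0}(J)$. Here
$h^{1,0}(J)\leq q(S)+1\leq\frac12b_1+1$, and $h^{3,0}(J)\leq\frac12b_3$ by
(\ref{three}) and Proposition \ref{jac}. This proves the lower bound. For
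the upper bound we must estimate $h^{2,0}(J)$.

A class $\xi\in H^{2,0}(J)\oplus H^{0,2}(J)$ vanishes on every fiber of
$f_J$, since the fibers are curves. It therefore determines an element of
$H^1(S,i_*\VV)$. If this element is zero, then $\xi|_{f_J^{-1}(S^\circ)}$ is
pulled back from $S^\circ$. Let $s$ be the rational section of $f_J$, which
acts on holomorphic forms and their conjugates. Then $\xi-f_J^*s^*\xi$
vanishes over $S^\circ$, so it is a combination of divisor classes. Having
no $(1,1)$ part, it is zero. Thus
\begin{equation}\label{est}
2h^{2,0}(J)\leq 2p_g(S)+h^1(S,i_*\VV).
\end{equation}

We now return to $Y$, and consider the map $R^1f_*\CC\to i_*\VV$. It is
injective. Indeed, let $U\subset S$ be a small ball, and suppose that a
class in $H^1(f^{-1}(U))$ vanishes on the general fiber. Over
$U\cap S^\circ$ it is pulled back from a class on the base. That class
vanishes on the meridians of the curves in $U\setminus S^\circ$, because a
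multiple of each meridian lifts to a loop that bounds in $f^{-1}(U)$. These
meridians generate $H_1(U\cap S^\circ)$, so our class vanishes on a Zariski
open set, and hence on $f^{-1}(U)$.

The cokernel of $R^1f_*\CC\to i_*\VV$ has finite support. To see this,
restrict to a disk transverse to a curve of $S\setminus S^\circ$ at a
general point. We get a germ of an elliptic surface, and Kodaira's list of
singular fibers \cite[V.7]{bhpv} shows that every invariant class in $H^1$
of the nearby fiber extends over this germ.

It follows that $H^1(S,R^1f_*\CC)\to H^1(S,i_*\VV)$ is onto. The only
obstruction to lifting a class from $H^1(S,R^1f_*\CC)$ to $H^2(Y)$ lies in
$H^3(S)$, which has dimension $b_1(S)\leq b_1$. Moreover, $H^1(S,i_*\VV)$
embeds in $H^1(S^\circ,\VV)$, and the image of $H^2(Y)$ in
$H^2(f^{-1}(S^\circ))$ has dimension at most $b_2$, since $W$ restricts to
zero. Therefore
\[ h^1(S,i_*\VV)\leq b_1+b_2 . \]

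Finally, the kernel of $f^*:H^2(S)\to H^2(Y)$ is a quotient of
$H^0(S,R^1f_*\CC)$, so it has dimension at most two. Holomorphic $2$-forms
on $S$ pull back to closed holomorphic forms on $Y$, and these descend to
$X$. Hence $2p_g(S)\leq b_2+2$. Now (\ref{est}) gives
$h^{2,0}(J)\leq\frac12b_1+b_2+1$, as required.
\end{proof}

Propositions \ref{aone} and \ref{atwo} complete the proof of
Theorem \ref{A}.

\section{The $K3$ Exception}

Only one case is left open by Theorem \ref{A}. So let $a(X)=1$, and suppose
that the very general fiber $F$ of $g:Y\to C$ is bimeromorphic to a $K3$
surface. Then $\cR^1=0$, and the line bundle $g_*K_Y$ is Serre dual to
$\cR^2$. So (\ref{leray}) becomes
\begin{equation}\label{degree}
\Td(X)=-\deg g_*K_Y .
\end{equation}
In LeBrun's examples this degree tends to $-\infty$. Our next result shows
that a single pluricanonical form prevents this. Since $b_1\leq r$, and
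since positive Kodaira dimension implies $a(X)>0$, it proves
Theorem \ref{B}.

\begin{prop}\label{kod}
If $X$ has non-negative Kodaira dimension, and $\pi_1(X)$ has $r$
generators, then $\Td(X)\leq b_2+r+2$.
\end{prop}

\begin{proof}
Choose a non-zero meromorphic section $\omega$ of $g_*K_Y$. It is a
meromorphic $3$-form on $Y$ with no horizontal poles. For $p\in C$, write
$g^*p=\sum m_DD$ and set
\[
\beta_p=\min_D\frac{\ord_D\omega}{m_D},\qquad
\beta'_p=\min_{D\ \text{not $\pi$-exceptional}}\frac{\ord_D\omega}{m_D}.
\]
Every fiber has a non-exceptional component. Otherwise a non-constant
function on $C$ with a pole only at $p$ would be holomorphic on $X$, by
Hartogs' theorem. We thus get $\mathbb Q$-divisors $\beta\leq\beta'$ on $C$,
and $g_*K_Y=\OO(\lfloor\beta\rfloor)$.

Every meromorphic section of $mK$ has the form $u\,\omega^m$, with $u$ a
function on $C$. It is holomorphic on $Y$ if and only if
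$\operatorname{div}u+m\beta\geq0$, and on $X$ if and only if
$\operatorname{div}u+m\beta'\geq0$. These conditions are equivalent, because
$X$ and $Y$ have the same pluricanonical forms. By hypothesis,
$\deg\beta\geq0$. If $\beta\neq\beta'$, then $\deg\beta'>0$, so $|m\beta'|$
is free of base points for large divisible $m$. This contradicts the
equivalence. Hence $\beta=\beta'$, and (\ref{degree}) gives
\[
\Td(X)\leq\sum_p(\beta'_p-\lfloor\beta'_p\rfloor)
\leq N+\sum_{p\in P}\Big(1-\frac1{m_p}\Big).
\]
Here $N$ is the number of fibers with at least two non-exceptional
components, and $P$ is the set of points whose fiber has just one such
component, of multiplicity $m_p>1$.

To bound $N$, pick one non-exceptional component $D_p$ in each of the $N$
fibers. Suppose that $\sum c_p[D_p]+w=0$ in $H^2(Y)$, with $w$ a combination
of exceptional divisors. By Lemma \ref{horiz}, all divisors in this relation
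are vertical. Its coefficients are then the residues of a class in
$H^1(g^{-1}(C^\circ))$, for a suitable $C^\circ$. Since $b_1(F)=0$, this
class comes from $C^\circ$, so on each fiber the residues are proportional
to the multiplicities. Each of our fibers has a second non-exceptional
component, whose coefficient is zero. Thus every $c_p$ vanishes. The classes
$[D_p]$ are therefore independent modulo $W$, and $N\leq b_2$.

The complement of the exceptional divisors in $Y$ has fundamental group
$\pi_1(X)$. So $\pi_1(X)$ maps onto the orbifold fundamental group of $C$
with cone points of order $m_p$ at the points of $P$. Let
$e=2\gamma-2+\sum_P(1-1/m_p)$. If $e>0$, this orbifold group has a surface
subgroup of some finite index $n$. That subgroup has first Betti number
$2+ne$, and is generated by $n(r-1)+1$ elements. Hence $e<r-1$. In all
cases, $\sum_P(1-1/m_p)\leq r+2$.
\end{proof}

When $b_2=1$, the exception can be handled with no assumption on the Kodaira
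dimension.

\begin{prop}\label{sign}
Suppose that $H^2(X,\mathbb Q)$ is spanned by a class $x$ with $x^3>0$. Then
$c_1=kx$ with $k\leq0$.
\end{prop}

\begin{proof}
Let $\Phi=\pi(F)$, and write $[\Phi]=dx$ and $\pi^*\Phi=F+E$, with $E$
effective and exceptional. If $E=0$, then $\Phi^3=F^3=0$, so $d=0$ and $F$
is rationally null-homologous. This is impossible, because
$c_2(Y)\cdot F=c_2(F)\geq24$.

So $E\neq0$. Since $\pi^{-1}(\Phi)$ is connected, $E|_F$ is a non-zero
effective divisor. By Lemma \ref{horiz},
\[ d^3x^3=(\pi^*\Phi)^2\cdot F=(E|_F)^2<0, \]
and some rational component of $E|_F$ has negative intersection with
$\pi^*\Phi$. Its image is a rational curve $R\subset X$ with
$\Phi\cdot R<0$. As $d<0$, we have $x\cdot R>0$.

Let $\Phi'$ be the image of a second general fiber, and let
$\nu:\CP_1\to X$ be the normalization of $R$. Every deformation of $\nu$ has
negative intersection with both $\Phi$ and $\Phi'$, so its image lies in the
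curve $\Phi\cap\Phi'$. Small deformations of $\nu$ are therefore
reparameterizations, and they form a space of dimension three. But this
dimension is at least $\chi(\nu^*TX)=c_1\cdot R+3$. Hence
$c_1\cdot R\leq0$, and $k\leq0$.
\end{proof}

Theorem \ref{C} follows. On the given manifold $M$, formula (\ref{rr})
expresses the Todd genus as a cubic polynomial in $k$ with positive leading
coefficient. Theorem \ref{A} bounds $k$ from below. It also bounds $k$ from
above, except in the $K3$ case, where Proposition \ref{sign} does so. Only
finitely many homotopy classes have a given rational $c_1$. On $\CP_3$ we
have $p_1=4x^2$, so $c_1=2jx$ gives
\[ \Td=\frac{j^3-j}{6}. \]
We have shown that $\Td\geq0$, and that either $\Td\leq5$ or $j\leq0$. Hence
$-1\leq j\leq3$.

\medskip

Theorem \ref{B} also speaks to the minimality part of LeBrun's question.
Suppose that some multiple of $K_X$ is globally generated, and that $X$ is
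not of general type. Then $\mathbf{c_1^3}=0$, and either $K_X$ is torsion or
Theorem \ref{B} applies. On a fixed $6$-manifold, such minimal models
therefore have only finitely many Chern numbers.

Our methods stop at algebraic dimension zero. In particular, they do not
settle Yau's problem. They show instead that if every homotopy class on
$\CP_3$ is integrable, then all but at most five classes are represented
only by $3$-folds with no non-constant meromorphic functions. We have not
determined whether $j=1$ or $j=3$ occurs with $a>0$. Nor have we decided
whether $\mathbf{c_1c_2}$ can be unbounded on a fixed manifold when the
Kodaira dimension and the algebraic dimension are both zero.

\end{document}
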